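\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\Beta}{\operatorname{Beta}}
\newcommand{\PP}{\mathbb{P}}

\title{Level crossings and the last coalescence\\ in the Beta-coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of H\'enard's limit theorem for the
number of blocks in the last coalescence of the
$n$-$\Beta(2-\alpha,\alpha)$-coalescent, for all $\alpha\in(0,2)$ at once.
The block counting process crosses each level exactly once. The resulting
linear equations exhibit the limit law, and show that the law at size $n$
dominates it at each of the points $2,\dots,n$. The total variation
distance between the two laws is therefore exactly the mass that the limit
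puts above $n$.
\end{abstract}

\section{Introduction}

The $n$-coalescent describes how the ancestral lines of $n$ individuals
merge when they are followed into the past. It is a Markov process on the
partitions of $\{1,\dots,n\}$, started from the singletons and governed by
a probability measure $\Lambda$ on $[0,1]$. While $j$ blocks are present,
each collection of $m\ge2$ of them is replaced by its union at rate
\begin{equation}\label{rate}
\int_0^1 x^{m}(1-x)^{j-m}\,x^{-2}\Lambda(dx).
\end{equation}
The number of blocks $X^n(t)$ at time $t$ is a nonincreasing Markov chain,
called the block counting process. Its jump to the absorbing state $1$ is
the last coalescence. \emph{Our aim is to obtain the limit law of this jump
directly from the rates} (\ref{rate}), when $\Lambda$ is the
$\Beta(2-\alpha,\alpha)$ distribution.

These coalescents go back to Donnelly and Kurtz \cite{DK}, Pitman \cite{P}
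and Sagitov \cite{S}. The limit law was found by pruning random trees, for
$\alpha=1$ by Goldschmidt and Martin \cite{GM} and for $\alpha\le1/2$ by
Abraham and Delmas \cite{AD13,AD15}. The result for all $\alpha\in(0,2)$ is
Theorem~3.5 of H\'enard \cite{H}. His proof constructs a dual process, the
fixation line, in the lookdown model. It identifies the range of that
process as a renewal set, computes the generating function of the renewal
measure, and passes to the limit in a difference of expected hitting times.
M\"ohle \cite{M1,M2} independently solved for the hitting probabilities of
$X^n$ by generating functions, and then took the limit in the solution.
Kersting, Schweinsberg and Wakolbinger \cite{KSW} later proved convergence
for a large class of measures $\Lambda$, by a considerably longer argument,
and characterized the limit through an invariant measure of the block
counting process.

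The proof below has no dual process and no renewal measure. It does not
compute the law at size $n$, and it needs no asymptotic estimate. It
consists of two Beta integrals and an induction on signs, and uses no
result from the papers just cited. Its ingredients do have antecedents. The
crossing equations of Lemma~\ref{cross} are a summed, finite form of the
invariance equations of \cite{KSW}. The product formula of
Lemma~\ref{factor} is equivalent, through duality, to H\'enard's
factorization of the rates of the fixation line
\cite[Lemmas~2.4 and~2.5]{H}; the idea of exploiting this factorization is
his. The induction in Lemma~\ref{compare} adapts the classical proof of
Kaluza's criterion for the signs of a reciprocal power series \cite{K}.
Inductions on signs have also been used for another decreasing chain, the
harmonic descent chain \cite{BCM,Sv}. What is added here is the direct
comparison of the finite system with an explicit solution of the infinite
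one. It also gives the exact total variation distance (\ref{tv}), which we
have not seen stated before.

Section~\ref{sec2} derives the crossing equations, solves them and compares
their solutions. Section~\ref{sec3} deduces the limit theorem,
Theorem~\ref{main}, and the limits of the hitting probabilities.

\section{The crossing equations}\label{sec2}

\emph{Assumption}: from now on $\alpha\in(0,2)$ is fixed, $n\ge2$, and
\[
\Lambda(dx)=\frac{x^{1-\alpha}(1-x)^{\alpha-1}}
{\Gamma(2-\alpha)\Gamma(\alpha)}\,dx,\qquad 0<x<1.
\]

\subsection{A key lemma on occupation times}

For $1\le i<j$, write $\Lambda_{j,\le i}$ for the rate at which the block
counting process jumps from $j$ into $\{1,\dots,i\}$, and
$\Lambda_j=\Lambda_{j,\le j-1}$ for the total rate at $j$. Let
$\mathcal R^n$ be the set of states visited by $X^n$. The expected time
spent at $j\ge2$ is
\[
g^n_j=\PP(j\in\mathcal R^n)/\Lambda_j ,
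\]
which vanishes for $j>n$.

\begin{lem}\label{cross}
For $1\le i<n$, we have $\sum_{j>i}g^n_j\,\Lambda_{j,\le i}=1$.
\end{lem}

\begin{proof}
By the Markov property, $g^n_j\Lambda_{j,\le i}$ is the probability that
$X^n$ visits $j$ and jumps from there into $\{1,\dots,i\}$. Almost surely,
this happens for exactly one $j>i$.
\end{proof}

\subsection{The crossing rates}

For $k,i\ge1$, define the positive numbers
\begin{equation}\label{ab}
a_k=\frac{\Gamma(k+1-\alpha)}{\Gamma(2-\alpha)\,k!},
\qquad
b_i=\frac{\Gamma(i+\alpha)}{\Gamma(1+\alpha)\,(i-1)!}.
\end{equation}
Note that $a_1=b_1=1$.

\begin{lem}\label{factor}
For $k,i\ge1$, we have $\Lambda_{i+k,\le i}=a_kb_i$.
\end{lem}

\begin{proof}
The jumps in question merge at least $k+1$ of the $i+k$ blocks. By
(\ref{rate}), their rate is $\int_0^1\PP(U\le x)\,x^{-2}\Lambda(dx)$, where
$U$ is the $(k+1)$th smallest of $i+k$ independent uniform variables on
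$(0,1)$. The density of $U$ is $\frac{(i+k)!}{k!\,(i-1)!}u^k(1-u)^{i-1}$,
and differentiation shows that
\[
\int_u^1x^{-2}\Lambda(dx)
=\frac{u^{-\alpha}(1-u)^{\alpha}}{\Gamma(2-\alpha)\Gamma(1+\alpha)}.
\]
By Tonelli's theorem,
\[
\Lambda_{i+k,\le i}
=\frac{(i+k)!}{k!\,(i-1)!}\int_0^1
\frac{u^{k-\alpha}(1-u)^{i+\alpha-1}}{\Gamma(2-\alpha)\Gamma(1+\alpha)}\,du
=a_kb_i.\qedhere
\]
\end{proof}

The two lemmas say that the sequence $h=g^n$ satisfies, for $1\le i<n$, the
\emph{crossing equation}
\begin{equation}\label{E}
\sum_{k\ge1}a_k\,h_{i+k}=\frac1{b_i}.
\end{equation}

\subsection{An explicit solution, and a comparison}

For $0\le x<1$, let $A(x)=\sum_{k\ge1}a_kx^k$. The binomial series gives
$A'(x)=(1-x)^{\alpha-2}$, so
\begin{equation}\label{A}
A(x)=\frac{(1-x)^{\alpha-1}-1}{1-\alpha}\quad\text{if }\alpha\ne1,
\qquad
A(x)=-\log(1-x)\quad\text{if }\alpha=1.
\end{equation}
The left side of (\ref{E}) multiplies a geometric sequence of ratio $x$ by
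$A(x)$, and the right side is a Beta integral, hence a mixture of geometric
sequences. We therefore divide by $A(x)$ under the integral, and set
\begin{equation}\label{g}
g_j=\alpha\int_0^1\frac{x^{j-1}(1-x)^{\alpha-1}}{A(x)}\,dx,\qquad j\ge2.
\end{equation}
Tonelli's theorem gives, for every $i\ge1$,
\begin{equation}\label{sol}
\sum_{k\ge1}a_k\,g_{i+k}
=\alpha\int_0^1x^{i-1}(1-x)^{\alpha-1}\,dx=\frac1{b_i}.
\end{equation}
Thus the positive numbers $g_j$ are finite and solve all the crossing
equations. The next lemma applies in particular to $h=g$.

\begin{lem}\label{compare}
If a nonnegative sequence $(h_j,j\ge2)$ satisfies \eqref{E} for
$1\le i<n$, then $h_j\le g^n_j$ for $2\le j\le n$.
\end{lem}

\begin{proof}
Put $d_j=g^n_j-h_j$. Then $d_j\le0$ for $j>n$, and
\begin{equation}\label{hom}
\sum_{k\ge1}a_k\,d_{i+k}=0,\qquad 1\le i<n,
\end{equation}
where the series converge absolutely. Taking $i=n-1$ shows that $d_n\ge0$.

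Now let $2\le j<n$, and suppose that $d_{j+1},\dots,d_n\ge0$. The ratio
\[
r_k=\frac{a_{k+1}}{a_k}=1-\frac{\alpha}{k+1}
\]
increases with $k$. Equation (\ref{hom}) at $i=j-1$ reads
$d_j=-\sum_{k\ge1}r_ka_kd_{j+k}$. Adding $r_{n-j}$ times the vanishing sum
(\ref{hom}) at $i=j$, we obtain
\[
d_j=\sum_{k\ge1}a_k\,(r_{n-j}-r_k)\,d_{j+k}.
\]
The factors $r_{n-j}-r_k$ and $d_{j+k}$ are both nonnegative when
$k\le n-j$, and both nonpositive when $k>n-j$. Hence $d_j\ge0$, and the
lemma follows by downward induction.
\end{proof}

\section{Applications}\label{sec3}

\subsection{The last coalescence}

Let $\tilde P^n_{1j}$ be the probability that the last coalescence of the
$n$-$\Beta(2-\alpha,\alpha)$-coalescent involves exactly $j$ blocks, that
is, that $X^n$ enters the state $1$ from the state $j$. The following is
\cite[Theorem~3.5]{H}, with (\ref{tv}) added.

\begin{theo}\label{main}
For each $\alpha\in(0,2)$, the laws $(\tilde P^n_{1j},j\ge2)$ converge as
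$n\to\infty$ to a probability distribution $(\tilde P_{1j},j\ge2)$. For
$0\le s\le1$,
\begin{equation}\label{gf}
\sum_{j\ge2}\tilde P_{1j}s^j=
\begin{cases}
\displaystyle s\int_0^1\frac{\log(1-sx)}{\log(1-x)}\,dx
&\text{if }\alpha=1,\\[3ex]
\displaystyle \alpha s\int_0^1
\frac{(1-sx)^{\alpha-1}-1}{1-(1-x)^{1-\alpha}}\,dx
&\text{if }\alpha\ne1.
\end{cases}
\end{equation}
Moreover, for every $n\ge2$,
\begin{equation}\label{tv}
\frac12\sum_{j\ge2}\bigl|\tilde P^n_{1j}-\tilde P_{1j}\bigr|
=\sum_{j>n}\tilde P_{1j}.
\end{equation}
\end{theo}

\begin{proof}
We have $\tilde P^n_{1j}=g^n_j\Lambda_{j,\le1}=a_{j-1}g^n_j$ by
Lemma~\ref{factor}. Define $\tilde P_{1j}=a_{j-1}g_j$. These numbers sum to
$1$, by (\ref{sol}) at $i=1$. Lemma~\ref{compare} gives
$\tilde P^n_{1j}\ge\tilde P_{1j}$ for $2\le j\le n$, whereas
$\tilde P^n_{1j}=0$ for $j>n$. Since both laws have mass $1$, this proves
(\ref{tv}). The right side of (\ref{tv}) is the tail of a convergent
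series, so the laws converge. Finally, (\ref{g}) and Tonelli's theorem give
\[
\sum_{j\ge2}\tilde P_{1j}s^j
=\alpha s\int_0^1(1-x)^{\alpha-1}\,\frac{A(sx)}{A(x)}\,dx,
\]
which is (\ref{gf}) by (\ref{A}).
\end{proof}

The identity (\ref{tv}) also yields a rate. Since $(a_k)$ is decreasing,
(\ref{sol}) bounds the total variation distance by
\[
\sum_{k\ge1}a_{n+k-1}\,g_{n+k}\le\sum_{k\ge1}a_k\,g_{n+k}
=\frac1{b_n}\sim\Gamma(1+\alpha)\,n^{-\alpha}.
\]

\subsection{The hitting probabilities}

We also recover the limits of the hitting probabilities found in
\cite[Corollary~3.6]{H} and \cite{M1,M2}.

\begin{cor}
For $j\ge2$, the sequence $(\PP(j\in\mathcal R^n),\,n\ge j)$ is
nonincreasing, and
\[
\lim_{n\to\infty}\PP(j\in\mathcal R^n)
=\frac{\Gamma(j-1+\alpha)}{\Gamma(\alpha)\Gamma(j-1)}
\int_0^1\frac{x^{j-1}(1-x)^{\alpha-1}}{A(x)}\,dx.
\]
\end{cor}

\begin{proof}
Lemma~\ref{factor} with $k=1$ gives $\Lambda_j=b_{j-1}$, so
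$\PP(j\in\mathcal R^n)=b_{j-1}g^n_j$. Monotonicity is Lemma~\ref{compare}
with $h=g^{n+1}$. By Theorem~\ref{main},
$g^n_j=\tilde P^n_{1j}/a_{j-1}$ tends to $g_j$, and the formula follows
from (\ref{ab}) and (\ref{g}).
\end{proof}

\end{document}
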